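\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dev}{dev}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
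\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Finite groups acting on compact locally homogeneous Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that the full group of biholomorphisms of a compact complex manifold with a locally homogeneous Hermitian metric is Jordan. The main step is an analogue of the Fujiki--Lieberman theorem for compact quotients of domains in homogeneous complex manifolds: the automorphisms acting trivially on the fundamental group form a virtually polycyclic group modulo the identity component. We also answer a question of A. Golota by showing that the outer automorphism group of a cocompact lattice in a connected complex Lie group is linear over $\mathbb{Z}$.
\end{abstract}

\maketitle

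\section{Introduction}

Arbitrarily large finite groups may act faithfully on one compact complex manifold, but they are expected to be almost abelian. This is made precise by a notion due to V. Popov \cite{Pop11}.

\begin{definition} A group is {\em Jordan} if, for some integer $J$, each of its finite subgroups contains a normal abelian subgroup of index at most $J$.
\end{definition}

The central open question is whether the group $\Aut(X)$ of biholomorphisms is Jordan for every compact connected complex manifold $X$, see \cite[Question 1.3]{MPZ22} and the survey \cite{LMZ25}. The identity component $\Aut^0(X)$ is always Jordan, so the difficulty lies in the discrete group
$$\pi_0\Aut(X) = \Aut(X)/\Aut^0(X).$$
If $X$ is K\"ahler, this group acts on integral cohomology with finite kernel by the theorem of A. Fujiki and D. Lieberman \cite{Fuj78, Lie78}. The answer is positive for projective and for K\"ahler manifolds \cite{MZ18, Kim18}. The Fujiki--Lieberman theorem rests on a bound for the volumes of graphs of automorphisms, and no such bound holds in general. Beyond the K\"ahler case the Jordan property is known, in particular, for
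\begin{itemize}
\item manifolds in Fujiki's class $\mathcal{C}$ \cite{MPZ22};
\item surfaces \cite{PS21} and manifolds of Kodaira dimension at least $\dim X - 2$ \cite{Log22};
\item Hopf manifolds \cite{Sav20} and the holomorphically symplectic manifolds of Guan \cite{BKKY22};
\item parallelizable manifolds, that is, compact quotients of complex Lie groups by lattices, by a theorem of A. Golota \cite[Theorem 1.6]{Gol23};
\item aspherical locally homogeneous spaces, where J. Daura Serrano \cite{DS24} has shown that even the homeomorphism group is Jordan.
\end{itemize}

We study a class which contains a large part of the classical non-K\"ahler examples.

\begin{definition} A Hermitian metric on a compact connected complex manifold is {\em locally homogeneous} if the holomorphic isometries of the universal cover act transitively on it.
\end{definition}

\begin{example} Every compact homogeneous complex manifold, and in particular every parallelizable one, has such a metric. Indeed, write $X = G/H$ with $G$ a simply connected complex Lie group, and let $N$ be the normalizer of $H^0$. Then $G/N$ is a flag manifold \cite{BR62, Tit62}, so a maximal compact subgroup $K \subset G$ is transitive on it. The group $K \times N/H^0$ acts properly and transitively on the universal cover $G/H^0$, and it contains the deck group $H/H^0$.
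\end{example}

\begin{example} Let $G$ be any connected {\em real} Lie group, $K \subset G$ a compact subgroup such that $G/K$ has an invariant complex structure, and $\Gamma \subset G$ a cocompact lattice acting freely on $G/K$. Then $\Gamma \backslash G/K$ has a locally homogeneous Hermitian metric. One obtains in this way all nilmanifolds and solvmanifolds with invariant complex structures, among them the Oeljeklaus--Toma manifolds. One also obtains many manifolds that are neither aspherical nor homogeneous: quotients of real semisimple groups with left-invariant complex structures, the manifolds of P. Griffiths and W. Schmid \cite{GS69}, and twistor spaces of even-dimensional hyperbolic manifolds.
\end{example}

The main result of the paper is as follows.

\begin{theorem}\label{main} Let $X$ be a compact complex manifold admitting a locally homogeneous Hermitian metric. Then the orders of finite subgroups of $\pi_0\Aut(X)$ are bounded, and $\Aut(X)$ is Jordan.
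\end{theorem}

The automorphisms here are not assumed to preserve the metric or any other local structure. The theorem has no topological counterpart: the product of an elliptic curve and $\mathbb{P}^1$ is homogeneous, but its diffeomorphism group is not Jordan \cite{CPS14}. Golota's proof starts from J. Winkelmann's explicit description of the automorphisms of a parallelizable manifold \cite{Win98}, which embeds $\pi_0\Aut(X)$ into the group $\Out(\pi_1(X))$ of outer automorphisms of the fundamental group. Automorphisms have recently been described for nilmanifolds \cite{Weh26} and for some solvmanifolds \cite{Cat26}. In our setting no such description is available, and the homomorphism to $\Out(\pi_1(X))$ can have infinite kernel (Example \ref{infinite}). We control this kernel for a much wider class of manifolds.

\begin{definition}\label{kleinian} Let $Y$ be a simply connected complex manifold and $G$ a connected real Lie group acting on $Y$ faithfully and transitively by biholomorphisms. Let $\Omega \subset Y$ be a connected open set and $\Delta \subset G$ a subgroup acting on $\Omega$ freely, properly discontinuously and cocompactly. We call $\Omega/\Delta$ a {\em Kleinian manifold}.
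\end{definition}

\begin{example} Each manifold in Theorem \ref{main} has a finite cover which is Kleinian. Other examples are Hopf manifolds given by a linear contraction, the Schottky manifolds of M. Nori \cite{Nor86}, compact quotients of domains in complex flag manifolds by torsion-free Anosov groups \cite{GW12, KLP18}, the deformations of $\mathrm{SL}_2(\mathbb{C})/\Gamma$ found by \'E. Ghys \cite{Ghy95}, and compact complete complex affine manifolds.
\end{example}

\begin{theorem}\label{kernel} For every Kleinian manifold $X$ the kernel of the homomorphism
$$\pi_0\Aut(X) \to \Out(\pi_1(X))$$
is virtually polycyclic.
\end{theorem}

\begin{corollary}\label{cor} Let $X$ be a Kleinian manifold such that the orders of finite subgroups of $\Out(\pi_1(X))$ are bounded. Then the same holds for $\pi_0\Aut(X)$, and $\Aut(X)$ is Jordan. This applies if $\pi_1(X)$ is virtually polycyclic, or torsion-free hyperbolic, or isomorphic to a lattice in a connected Lie group.
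\end{corollary}

The idea of the proof of Theorem \ref{kernel} is to encode the uniformization of $X$ by a vector in a finite-dimensional space, on which the automorphisms in question act linearly. The orbit of this vector under their Zariski closure is a family of geometric structures on $X$. We show that there are two obstructions to trivializing this family, that both are homomorphisms to vector groups, and that on actual automorphisms they take values in finitely generated groups. Using Zariski closures together with vector fields on the universal cover is in the spirit of M. Gromov's work \cite{Gro88}. There, however, the group is assumed to preserve the geometric structure.

Our last result answers a question raised in \cite[Question 7.3]{Gol23}. For polycyclic groups it is due to O. Baues and F. Grunewald \cite{BG06}, and our proof follows their strategy.

\begin{theorem}\label{out} Let $\Gamma$ be a cocompact lattice in a connected complex Lie group. Then $\Out(\Gamma)$ contains an arithmetic group as a subgroup of finite index. In particular, it embeds into $\GL_r(\mathbb{Z})$ for some $r$.
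\end{theorem}

We do not settle the Jordan property for arbitrary compact complex manifolds.

Throughout the paper manifolds are connected. For a Lie group $L$ we write $L^0$ for the identity component and $\pi_0(L) = L/L^0$. The Lie algebra of holomorphic vector fields on a complex manifold $N$ is denoted by $\V(N)$. Holomorphic vector fields are identified with the corresponding real ones, and $\exp(\xi)$ is the time-one flow of $\xi$.

Section 2 contains preliminaries on finite subgroups and on groups of components. In Section 3 we attach a Lie algebra of vector fields to a Kleinian manifold. The two obstructions are constructed in Section 4. Section 5, which is independent of Sections 2--4, deals with arithmetic groups. The theorems are proved in Section 6.

\section{Preliminaries}

A group has {\em bounded finite subgroups} if the orders of its finite subgroups are bounded. This property passes to subgroups, to extensions, to overgroups of finite index and to quotients by finite normal subgroups. Virtually polycyclic groups have it, since they are virtually torsion-free. Recall also that virtually polycyclic groups are closed under subgroups, quotients and extensions.

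\begin{proposition}\label{jordan} Let $X$ be a compact complex manifold. If $\pi_0\Aut(X)$ has bounded finite subgroups, then $\Aut(X)$ is Jordan.
\end{proposition}

\begin{proof} A finite subgroup of $\Aut(X)$ meets $\Aut^0(X)$ in a subgroup of bounded index. The group $\Aut^0(X)$ is a connected Lie group, and such groups are Jordan \cite{BW65, Pop18}.
\end{proof}

We will use the following known results.

\begin{theorem}\label{minkowski} The group $\Out(\Gamma)$ has bounded finite subgroups in each of these cases:
\begin{enumerate}
\item $\Gamma$ is a lattice in a connected Lie group \cite[Theorem 1.9]{DS24};
\item $\Gamma$ is virtually polycyclic \cite[Theorem 1.1]{BG06};
\item $\Gamma$ is torsion-free and hyperbolic \cite{GL15}.
\end{enumerate}
\end{theorem}

Case (1) generalizes \cite[Theorem 1.7]{Gol23}. In cases (2) and (3) the cited papers show that $\Out(\Gamma)$ is arithmetic, respectively of type VF, so it is virtually torsion-free.

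\begin{lemma}\label{components} Let $L$ be a connected real Lie group.
\begin{enumerate}
\item If $h$ is a homomorphism from $L$ to a Lie group, then $\pi_0(\ker h)$ is finitely generated and abelian.
\item If $r \colon L \to \GL(V)$ is a finite-dimensional real representation and $A \subset \GL(V)$ is a real algebraic subgroup, then $\pi_0(r^{-1}(A))$ is virtually polycyclic.
\end{enumerate}
\end{lemma}

\begin{proof} The group in (1) is a quotient of the fundamental group of the connected Lie group $L/\ker h$.

For (2), we intersect $A$ with the normalizer of the Lie algebra $dr(\Lie L)$, which does not change $r^{-1}(A)$. Then $A$ acts by conjugation on the Lie group $I = L/\ker r$. Since $\pi_0(A)$ is finite, it is enough to consider $r^{-1}(A^0)$. The multiplication map $I \rtimes A^0 \to \GL(V)$ is a homomorphism whose kernel is isomorphic to $r^{-1}(A^0)/\ker r$. It remains to apply (1) to this homomorphism and to $r$.
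\end{proof}

\begin{lemma}\label{cover} Let $X' \to X$ be a finite unramified Galois covering of compact complex manifolds. If $\pi_0\Aut(X')$ has bounded finite subgroups, then so does $\pi_0\Aut(X)$.
\end{lemma}

\begin{proof} Let $F$ be the Galois group and $C$ its centralizer in $\Aut(X')$. The group $\pi_1(X)$ has finitely many subgroups of a given index, and $\Aut(F)$ is finite. Hence the homomorphism $C \to \Aut(X)$ has image of finite index. It has finite kernel and is an isomorphism on Lie algebras. So it suffices to bound finite subgroups of $\pi_0(C)$. By the assumption we only need to do this for $\pi_0(C \cap L)$, where $L = \Aut^0(X')$.

Let $L_1$ consist of those $l \in L$ for which $\Ad(l)$ commutes with $\Ad(F)$. By Lemma \ref{components}(2) the group $\pi_0(L_1)$ is virtually polycyclic. For $f \in F$ and $l \in L_1$ the commutator $flf^{-1}l^{-1}$ is central in $L$. Therefore $l \mapsto (flf^{-1}l^{-1})_{f \in F}$ is a homomorphism on $L_1$, with kernel $C \cap L$. Applying Lemma \ref{components}(1) to its restriction to $L_1^0$, we see that $\pi_0(C \cap L)$ is virtually polycyclic.
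\end{proof}

\section{Vector fields on Kleinian manifolds}

Let $\fg$ be a finite-dimensional complex Lie algebra and $N$ a complex manifold. A linear map $\iota \colon \fg \to \V(N)$ is {\em transitive} if the fields $\iota(u)$ span every tangent space of $N$. If $\iota$ is a homomorphism, a {\em cocycle} is a linear map $\delta \colon \fg \to \V(N)$ such that
$$\delta([u,v]) = [\delta(u), \iota(v)] + [\iota(u), \delta(v)].$$
The next lemma is a variant of K. Nomizu's extension theorem for Killing fields \cite{Nom60}.

\begin{lemma}\label{extension} Let $N$ be simply connected, $\iota \colon \fg \to \V(N)$ a transitive homomorphism and $\delta$ a cocycle. Let $\eta$ be a holomorphic vector field near a point $x_0 \in N$ such that
$$\delta(u)(x_0) = [\eta, \iota(u)](x_0) \quad \text{whenever } \iota(u)(x_0) = 0.$$
Then there is a unique $\xi \in \V(N)$ with $\xi(x_0) = \eta(x_0)$ and $\delta(u) = [\xi, \iota(u)]$ for all $u \in \fg$.
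\end{lemma}

\begin{proof} Let $\widehat{u}$ be the vector field on the total space $TN$ equal to the tangent lift of $\iota(u)$ minus the vertical lift of $\delta(u)$. In local coordinates $(x,y)$ on $TN$,
$$\widehat{u}(x,y) = \big(\iota(u)(x),\ d_x\iota(u) \cdot y - \delta(u)(x)\big).$$
The cocycle identity says that $u \mapsto \widehat{u}$ is a homomorphism of Lie algebras. The equality $\delta(u) = [\xi, \iota(u)]$ says that $\widehat{u}$ is tangent to the graph of $\xi$. So the graph of a solution must be the $\fg$-orbit $S \subset TN$ of the point $(x_0, \eta(x_0))$. This proves uniqueness.

By assumption, $\widehat{u}$ vanishes at this point exactly when $\iota(u)(x_0) = 0$. Hence $\dim S = \dim N$, and $S \to N$ is a local biholomorphism. Every smooth path in $N$ is an integral curve of a time-dependent field $\iota(u_t)$. Lifting it to an integral curve of $\widehat{u}_t$ amounts to solving an inhomogeneous linear differential equation, so it is always possible. Thus $S \to N$ is a covering. As $N$ is simply connected, $S$ is a graph.
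\end{proof}

Until the end of Section 4 we fix a Kleinian manifold $X = \Omega/\Delta$ and keep the notation of Definition \ref{kleinian}. Let $\fg_0 \subset \V(Y)$ be the complex span of the fields generated by $G$, and let $\fc$ be its centralizer in $\V(Y)$. The fields in $\fc$ are $G$-invariant. Hence they are complete, and $\dim \fc \leqslant \dim Y$. We put
$$\fg = \fg_0 + \fc.$$
This is a finite-dimensional $G$-invariant subalgebra of $\V(Y)$. Its centralizer in $\V(Y)$ lies in $\fc$, so it coincides with the center $\fz$ of $\fg$. The group $G$ acts trivially on $\fz$.

Let $D_Y$ be the group of biholomorphisms of $Y$ fixing every field in $\fg$. It commutes with $G$ and contains $\exp(\fz)$ as a central subgroup.

\begin{lemma}\label{DY} The group $D_Y/\exp(\fz)$ is virtually polycyclic.
\end{lemma}

\begin{proof} Let $H \subset G$ be the stabilizer of a point $y_0$. It is connected, because $Y$ is simply connected. The diffeomorphisms of $Y$ commuting with $G$ are the maps $R_n(gy_0) = gn^{-1}y_0$, where $n \in G$ is such that $\Ad(n)$ preserves $\Lie H$. The map $n \circ R_n$ fixes $y_0$ and acts on $T_{y_0}Y = \Lie G/\Lie H$ by $\Ad(n)$. Consequently, $R_n \in D_Y$ if and only if the action of $\Ad(n)$ on $T_{y_0}Y$ is complex linear and fixes the values at $y_0$ of all fields in $\fc$.

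Thus $D_Y$ is a quotient of $\Ad^{-1}(A)$ for a real algebraic subgroup $A \subset \GL(\Lie G)$. A one-parameter subgroup of $\Ad^{-1}(A)$ gives the flow of a holomorphic field commuting with $\fg$, that is, of an element of $\fz$. So the identity component of $\Ad^{-1}(A)$ maps to $\exp(\fz)$, and Lemma \ref{components}(2) applies.
\end{proof}

Let $M$ be the universal cover of $X$, with deck group $\Gamma$. We have a covering map $\dev \colon M \to \Omega \subset Y$, equivariant with respect to a homomorphism $\rho \colon \Gamma \to \Delta \subset G$. The deck group of $\dev$ is $\ker\rho \subset \Gamma$. Pulling back vector fields gives a transitive homomorphism
$$\iota_0 \colon \fg \to \V(M), \qquad \gamma_*\iota_0(u) = \iota_0(\rho(\gamma)_*u).$$
Let $Z$ be the centralizer of $\Gamma$ in $\Aut(M)$, and let $D \subset \Aut(M)$ be the subgroup fixing every field in $\iota_0(\fg)$. An automorphism of $X$ has trivial image in $\Out(\Gamma)$ if and only if it has a lift in $Z$. So the group in Theorem \ref{kernel} is the image of the natural homomorphism
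$$q \colon Z \to \pi_0\Aut(X).$$

\begin{proposition}\label{centralizer} The following assertions hold.
\begin{enumerate}
\item The centralizer of $\iota_0(\fg)$ in $\V(M)$ is $\iota_0(\fz)$.
\item For every $\varphi \in D$ there is a unique $\overline{\varphi} \in D_Y$ with $\dev \circ\, \varphi = \overline{\varphi} \circ \dev$.
\item The group $q(D \cap Z)$ is virtually polycyclic.
\end{enumerate}
\end{proposition}

\begin{proof} Fix $x_0 \in M$. A field $\xi$ commuting with $\iota_0(\fg)$ defines a germ at $\dev(x_0)$ commuting with $\fg$. Lemma \ref{extension}, applied on $Y$ with $\delta = 0$, gives $\zeta \in \fz$ with $\iota_0(\zeta)(x_0) = \xi(x_0)$. The uniqueness statement on $M$ shows that $\xi = \iota_0(\zeta)$. This proves (1).

Let $\varphi \in D$. The stabilizers in $G$ of $\dev(x_0)$ and $\dev(\varphi(x_0))$ are connected and have the same Lie algebra, so they coincide. Hence there is a diffeomorphism $\overline{\varphi}$ of $Y$ commuting with $G$ and sending the first point to the second. Both $\dev \circ\, \varphi$ and $\overline{\varphi} \circ \dev$ carry $\iota_0(u)$ to $u$ for all $u \in \Lie G$. The set where they agree is therefore open. It is also closed and contains $x_0$, so the two maps are equal. It follows that $\overline{\varphi}$ is holomorphic and fixes $\fg$ on $\Omega$, and hence on $Y$. This proves (2).

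The fields in $\iota_0(\fz)$ descend to $X$, so they are complete. Suppose that $\varphi \in D \cap Z$ and $\overline{\varphi} = \exp(\zeta)$ with $\zeta \in \fz$. Then $\exp(-\iota_0(\zeta)) \circ \varphi$ is a deck transformation of $\dev$, so it lies in $\Gamma$, and $q(\varphi) = 1$. Thus $q(D \cap Z)$ is a quotient of a subgroup of $D_Y/\exp(\fz)$, and (3) follows from Lemma \ref{DY}.
\end{proof}

\section{Automorphisms acting trivially on the fundamental group}

In this section we compare $Z$ with $D \cap Z$. Consider the vector spaces
\begin{align*}
E &= \{\iota \in \Hom_{\mathbb{C}}(\fg, \V(M)) \mid \gamma_*\iota(u) = \iota(\rho(\gamma)_*u) \text{ for all } \gamma \in \Gamma,\ u \in \fg\},\\
U &= \{\xi \in \V(M) \mid \gamma_*\xi - \xi \text{ is $\Gamma$-invariant for all } \gamma \in \Gamma\}.
\end{align*}
Both are finite-dimensional, because $X$ is compact. Indeed, $E$ is the space of holomorphic sections of the tensor product of $TX$ with a flat vector bundle, and there is an exact sequence
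$$0 \to \V(X) \to U \to \Hom(\Gamma, \V(X)).$$
The group $Z$ acts on $E$ and $U$ by pushing forward vector fields. Let
$$B \subset \GL(E) \times \GL(U)$$
be the Zariski closure of its image, $\fb$ the Lie algebra of $B$, and $\widetilde{B}$ the universal cover of $B^0$. We denote an element of $Z$ and its image in $B$ by the same letter.

We use the density of $Z$ in three ways. A nonempty Zariski closed subset of $B$ stable under left multiplication by $Z$ is equal to $B$. An algebraic differential form on $B$ invariant under left multiplication by $Z$ is left-invariant. Finally, a polynomial identity in $b \in B$, with values in a finite-dimensional space of vector fields, holds on $B$ if it holds on $Z$.

\begin{lemma}\label{transitive} For every $b \in B$ the map $b\iota_0 \in E$ is a transitive homomorphism of Lie algebras.
\end{lemma}

\begin{proof} Being a homomorphism is a polynomial condition, and it holds for $b \in Z$. The pairs $(x, \iota) \in X \times E$ such that $\iota$ does not span the tangent spaces over $x$ form an analytic set. Its projection to $E$ is analytic by Remmert's proper mapping theorem. This projection is a cone, so it is algebraic by Chow's theorem. Thus the elements $b$ for which $b\iota_0$ is not transitive form a Zariski closed subset of $B$. It is stable under $Z$ and does not contain the identity, so it is empty.
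\end{proof}

The first obstruction measures whether the actions $b\iota_0$ of $\fg$ are locally isomorphic to each other.

\begin{proposition}\label{first} There exist a finite-dimensional vector space $W$, a finitely generated subgroup $\Pi \subset W$ and a homomorphism of complex Lie groups $\alpha \colon \widetilde{B} \to W$ with the following properties.
\begin{enumerate}
\item If $\widetilde{b} \in \widetilde{B}$ lies over an element of $Z$, then $\alpha(\widetilde{b}) \in \Pi$.
\item For every $\beta \in \Lie(\ker\alpha)$ there is $\xi \in \V(M)$ such that $(\beta\iota_0)(u) = [\xi, \iota_0(u)]$ for all $u \in \fg$.
\end{enumerate}
\end{proposition}

\begin{proof} For $b \in B$ and $x \in M$ consider the isotropy subalgebra
$$\fp(b,x) = \{u \in \fg \mid (b\iota_0)(u)(x) = 0\}.$$
By Lemma \ref{transitive} this defines a holomorphic map from $B \times M$ to a Grassmannian of $\fg$. It is algebraic in $b$ for fixed $x$, and
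\begin{equation}\label{invariance} \fp(zb, zx) = \fp(b,x) \quad \text{for } z \in Z.
\end{equation}
Along the local flow of $(b\iota_0)(u)$ the subspace $\fp(b,x)$ moves by the one-parameter group generated by $\ad u$, up to the sign of the time. So for fixed $b$ all the subspaces $\fp(b,x)$ lie in one orbit of the group generated by $\exp(\ad\fg)$. Let $I \subset \GL(\fg)$ be the Zariski closure of this group. It is connected, and
\begin{equation}\label{chevalley} [\Lie I, \Lie I] \subset \ad\fg
\end{equation}
by a theorem of Chevalley \cite[Corollary 7.9]{Bor91}.

Fix $x_0 \in M$, put $\fp_0 = \fp(1,x_0)$, and let $O$ be the $I$-orbit of $\fp_0$. The two sets
$$\{b \mid \fp(b,x) \in \overline{O}\} \quad \text{and} \quad \{b \mid \fp(b,x) \in \overline{O} \setminus O\}$$
are Zariski closed in $B$ and do not depend on $x$. By \eqref{invariance} they are stable under $Z$. The first contains the identity and the second does not. Therefore $\fp(b,x) \in O$ for all $b$ and $x$.

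Let $I_0 \subset I$ be the stabilizer of $\fp_0$. Then $T = I/(I_0 \cdot [I,I])$ is a connected commutative algebraic group. Composing $\fp$ with the projection $O = I/I_0 \to T$, we get a map $f \colon B \times M \to T$. Let $W$ be the quotient of $\Lie T$ by the image of $\ad\fg$. The Maurer--Cartan form of $T$ induces a closed algebraic $W$-valued $1$-form $\omega$ on $T$. Let $\Pi \subset W$ be the group of its periods. It is finitely generated, as is $H_1(T, \mathbb{Z})$.

By the description of the flows above, $f^*\omega$ vanishes on vectors tangent to $M$. Being closed, it is the pullback of a closed form $\omega_B$ on $B$. This form is algebraic, since it is the restriction of $f^*\omega$ to $B \times \{x_0\}$. By \eqref{invariance} it is invariant under $Z$, hence it is left-invariant. Integration of a closed left-invariant form defines a homomorphism $\alpha \colon \widetilde{B} \to W$.

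Let $\widetilde{b}$ be represented by a path $b_t$ from $1$ to $z \in Z$. Choose a path $x_t$ in $M$ from $x_0$ to $zx_0$. By \eqref{invariance} the path $f(b_t, x_t)$ is a loop in $T$, and the integral of $\omega$ over it is $\alpha(\widetilde{b})$. This proves (1).

Let $\beta \in \Lie(\ker\alpha)$. The velocity of the curve $\fp(\exp(t\beta), x_0)$ at $t = 0$ is given by the action on $\fp_0$ of an element of $\ad\fg + \Lie I_0 + [\Lie I, \Lie I]$. By \eqref{chevalley} we may take this element to be $\ad w$ with $w \in \fg$. So for every $u \in \fp_0$ there is a curve $u_t = u + t[w,u] + O(t^2)$ with $(\exp(t\beta)\iota_0)(u_t)(x_0) = 0$. Differentiating, we obtain
$$(\beta\iota_0)(u)(x_0) = [-\iota_0(w), \iota_0(u)](x_0).$$
By Lemma \ref{transitive} the map $\beta\iota_0$ is a cocycle. Hence (2) follows from Lemma \ref{extension} with $\eta = -\iota_0(w)$.
\end{proof}

The kernel of a homomorphism from a simply connected Lie group to a vector group is connected and simply connected, because the image is contractible. In particular, this holds for $B_1 = \ker\alpha$. Put $\fb_1 = \Lie B_1$. For $\beta \in \fb_1$ choose a field $\xi_\beta$ as in Proposition \ref{first}(2), depending linearly on $\beta$.

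The second obstruction is the failure of $\xi_\beta$ to descend to $X$. Since $\iota_0$ and $\beta\iota_0$ belong to $E$, the field $\gamma_*\xi_\beta$ satisfies the same equations as $\xi_\beta$. By Proposition \ref{centralizer}(1),
$$\gamma_*\xi_\beta - \xi_\beta = \iota_0(c_\beta(\gamma)) \quad \text{for some } c_\beta(\gamma) \in \fz.$$
The fields in $\iota_0(\fz)$ are $\Gamma$-invariant. Hence $\xi_\beta \in U$, and $c_\beta$ is an element of $\Hom(\Gamma, \fz)$ which does not depend on the choice of $\xi_\beta$. The identities
\begin{align}
(b\beta\iota_0)(u) &= [b\xi_\beta, (b\iota_0)(u)], \label{id1}\\
\gamma_*(b\xi_\beta) - b\xi_\beta &= (b\iota_0)(c_\beta(\gamma)) \label{id2}
\end{align}
are clear for $b \in Z$ and are polynomial in $b$. So they hold for all $b \in B$.

\begin{lemma}\label{second} The linear map $\beta \mapsto c_\beta$ vanishes on $[\fb_1, \fb_1]$.
\end{lemma}

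\begin{proof} Let $\beta, \beta' \in \fb_1$, and write $\xi = \xi_\beta$, $\xi' = \xi_{\beta'}$. Differentiating \eqref{id1} at $b = 1$ in the direction $\beta'$ gives
$$(\beta'\beta\iota_0)(u) = [\beta'\xi, \iota_0(u)] + [\xi, [\xi', \iota_0(u)]].$$
Interchange $\beta$ and $\beta'$ and subtract. We see that $c_{[\beta', \beta]}$ can be computed from the field
$$\eta = \beta'\xi - \beta\xi' + [\xi, \xi'].$$
Fix $\gamma \in \Gamma$ and put $\zeta = \iota_0(c_\beta(\gamma))$, $\zeta' = \iota_0(c_{\beta'}(\gamma))$. Differentiating \eqref{id2} gives
$$(\gamma_* - 1)(\beta'\xi) = (\beta'\iota_0)(c_\beta(\gamma)) = [\xi', \zeta],$$
and similarly $(\gamma_* - 1)(\beta\xi') = [\xi, \zeta']$. Since $[\zeta, \zeta'] = 0$, we also have
$$(\gamma_* - 1)[\xi, \xi'] = [\zeta, \xi'] + [\xi, \zeta'].$$
Combining the three formulas, we get $\gamma_*\eta = \eta$.
\end{proof}

As $B_1$ is simply connected, the map $\beta \mapsto c_\beta$ integrates to a homomorphism
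$$c \colon B_1 \to \Hom(\Gamma, \fz).$$
We now realize elements of $B_1$ by biholomorphisms, using Moser's path method.

\begin{proposition}\label{flow} Let $\widetilde{b} \in B_1$ lie over $b \in B$. Then there is $\varphi \in \Aut(M)$ such that $\varphi_*\iota_0 = b\iota_0$ and
$$\varphi^{-1}\gamma\varphi\gamma^{-1} = \exp\big(-\iota_0(c(\widetilde{b})(\gamma))\big) \quad \text{for all } \gamma \in \Gamma.$$
If $c(\widetilde{b}) = 0$, then $\varphi$ can be chosen in $Z$ with $q(\varphi) = 1$.
\end{proposition}

\begin{proof} Join $1$ to $\widetilde{b}$ by a smooth path in $B_1$, and let $b_t$, $0 \leqslant t \leqslant 1$, be its image in $B$. Put
$$\beta_t = b_t^{-1}\dot{b}_t \in \fb_1, \qquad \iota_t = b_t\iota_0, \qquad \eta_t = b_t\xi_{\beta_t}.$$
Then $c(\widetilde{b}) = \int_0^1 c_{\beta_t}\,dt$. By \eqref{id1} and \eqref{id2},
\begin{equation}\label{moser} \tfrac{d}{dt}\iota_t(u) = [\eta_t, \iota_t(u)], \qquad \gamma_*\eta_t - \eta_t = \iota_t(c_{\beta_t}(\gamma)).
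\end{equation}

Equip $M$ with a Hermitian metric pulled back from $X$. The fields in $\iota_t(\fz)$ are $\Gamma$-invariant, and $c_{\beta_t}(\gamma)$ grows at most linearly in the word length $|\gamma|$. So, for $x$ in a compact fundamental set, \eqref{moser} gives
$$|\eta_t(\gamma x)| \leqslant \mathrm{const} \cdot (1 + |\gamma|)$$
uniformly in $t$. Since $M$ is quasi-isometric to $\Gamma$, the fields $\eta_t$ grow at most linearly on the complete manifold $M$. Hence the flow $\varphi_t$ of $-\eta_t$ exists for $0 \leqslant t \leqslant 1$ and consists of biholomorphisms. The first equality in \eqref{moser} says that $\varphi_t^*\iota_t$ does not depend on $t$, that is, $(\varphi_t)_*\iota_0 = \iota_t$.

The family $\gamma\varphi_t\gamma^{-1}$ is the flow of $-\gamma_*\eta_t$. Therefore $\varphi_t^{-1}\gamma\varphi_t\gamma^{-1}$ is the flow of
$$\varphi_t^*(\eta_t - \gamma_*\eta_t) = -\iota_0(c_{\beta_t}(\gamma)).$$
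These fields commute with each other, so $\varphi = \varphi_1$ has the required properties.

If $c(\widetilde{b}) = 0$, we choose the path inside the connected group $\ker c$. Then all $\varphi_t$ commute with $\Gamma$, and they descend to a path in $\Aut(X)$ starting at the identity.
\end{proof}

\section{Outer automorphisms and arithmetic groups}

A group is {\em arithmetic} if it is isomorphic to a subgroup of $\mathbf{A}(\mathbb{Q})$ commensurable with $\mathbf{A}(\mathbb{Z})$, for a linear algebraic $\mathbb{Q}$-group $\mathbf{A}$. Surjective homomorphisms of $\mathbb{Q}$-groups send arithmetic subgroups to arithmetic subgroups \cite{Bor66}. The device of replacing a torus by a vector group in the next proof is taken from \cite{BG06}.

\begin{lemma}\label{quotient} Let $A$ be a virtually arithmetic group and $P$ a solvable normal subgroup. Then $A/P$ is virtually arithmetic.
\end{lemma}

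\begin{proof} We may always replace $A$ by a subgroup $A'$ of finite index and $P$ by $A' \cap P$. So we assume that $A$ is a torsion-free Zariski dense arithmetic subgroup of a connected $\mathbb{Q}$-group $\mathbf{A}$. Let $\mathbf{R}$ and $\mathbf{U}$ be the radical and the unipotent radical of $\mathbf{A}$. We may also assume that the images of $A$ in $\mathbf{A}/\mathbf{R}$ and $\mathbf{A}/\mathbf{U}$ are torsion-free. Then $P \subset \mathbf{R}$.

Suppose first that $P \subset \mathbf{U}$. The Zariski closure $\mathbf{P}$ of $P$ is a normal unipotent $\mathbb{Q}$-subgroup, and $P$ has finite index in $A \cap \mathbf{P}$. Unipotent groups have the congruence subgroup property, so $A' \cap \mathbf{P} \subset P$ for some congruence subgroup $A' \subset A$. Then $A'/(A' \cap P)$ is an arithmetic subgroup of $\mathbf{A}/\mathbf{P}$.

In general $[A,P] \subset P \cap \mathbf{U}$, because $[\mathbf{A}, \mathbf{R}] \subset \mathbf{U}$. Applying the first case to $P \cap \mathbf{U}$, we reduce to the case when $P$ is central. Let $\mathbf{T}$ be the maximal central torus of $\mathbf{A}$. It maps with finite kernel to the torus $\mathbf{A}/\mathbf{U}[\mathbf{A}, \mathbf{A}]$. Hence it maps by an isogeny onto some quotient $\mathbb{Q}$-torus $\mathbf{T}'$ of $\mathbf{A}$. Then
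$$\mathbf{A} \to \mathbf{A}/\mathbf{T} \times \mathbf{T}'$$
is an isogeny. Comparing dimensions, we see that $\mathbf{A}/\mathbf{T}$ has no nontrivial central torus. Up to finite index, $A = A_1 \times \mathbb{Z}^k$ with $A_1$ arithmetic and Zariski dense in $\mathbf{A}/\mathbf{T}$. We regard this group as an arithmetic subgroup of $\mathbf{A}/\mathbf{T} \times \mathbb{G}_a^k$. The identity component of the center of the latter group is unipotent. After passing to finite index once more, we are in the first case.
\end{proof}

\begin{lemma}\label{nilpotent} Let $\Gamma$ be a finitely generated group and $N$ a finitely generated torsion-free nilpotent characteristic subgroup. Then the kernel $A$ of $\Aut(\Gamma) \to \Aut(\Gamma/N)$ is arithmetic.
\end{lemma}

\begin{proof} Let $\gamma_1, \ldots, \gamma_s$ generate $\Gamma$. For $\theta \in A$ write $\theta(\gamma_i) = n_i^{-1}\gamma_i$ with $n_i \in N$. The map $\theta \mapsto (n_1, \ldots, n_s; \theta|_N)$ is an injective homomorphism to $N^s \rtimes \Aut(N)$. This is an arithmetic subgroup of $\mathbf{N}^s \rtimes \Aut(\mathbf{N})$, where $\mathbf{N}$ is the Mal'cev completion of $N$, see \cite[Chapter 6]{Seg83}.

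An element $(n_1, \ldots, n_s; \sigma)$ of $N^s \rtimes \Aut(N)$ comes from $A$ if and only if the substitution
$$\gamma_i \mapsto n_i^{-1}\gamma_i, \qquad x \mapsto \sigma(x) \quad (x \in N)$$
respects all relations between the $\gamma_i$ and the elements of $N$. Indeed, the resulting endomorphism is bijective on $N$ and trivial on $\Gamma/N$, so it is an automorphism. Make this substitution in a relation and move all the $\gamma_i$ to the right, where they multiply to a fixed element of $N$. Conjugation by $\gamma_i$ is an algebraic automorphism of $\mathbf{N}$, so we obtain a polynomial equation on $(n_1, \ldots, n_s; \sigma)$. Thus $A$ is the intersection of an arithmetic group with a Zariski closed set. Hence it is arithmetic in its Zariski closure.
\end{proof}

\begin{proposition}\label{relative} Let $\Gamma$ be a finitely generated group and $\Lambda$ a polycyclic characteristic subgroup. Suppose that $\Gamma/\Lambda$ has trivial center and that $\Out(\Gamma/\Lambda)$ is finite. Then $\Out(\Gamma)$ is virtually arithmetic.
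\end{proposition}

\begin{proof} Polycyclic groups are virtually torsion-free and virtually nilpotent-by-abelian \cite{Seg83}. So $\Lambda$ has a torsion-free characteristic subgroup $\Lambda_1$ of finite index such that $L = \Lambda_1/N$ is free abelian, where $N$ is the maximal nilpotent normal subgroup of $\Lambda_1$. Let $A$ be the group from Lemma \ref{nilpotent}. The group $A \cap \Inn(\Gamma)$ consists of conjugations by elements of $\Lambda$, so it is solvable. By Lemma \ref{quotient} it remains to show that $A \cdot \Inn(\Gamma)$ has finite index in $\Aut(\Gamma)$.

Decompose $V = (N/[N,N]) \otimes \mathbb{C}$ into generalized weight spaces $V_\chi$ for the abelian group $L$. If $\lambda \in \Lambda_1$ acts unipotently on $V$, then $\lambda$ and $N$ generate a nilpotent normal subgroup of $\Lambda_1$, so $\lambda \in N$. Thus the weights $\chi$ separate the elements of $L$. The group $\Aut(\Gamma)$ permutes them. Let $\Theta \subset \Aut(\Gamma)$ and $\Gamma_1 \subset \Gamma$ be the subgroups of finite index fixing every weight. They act trivially on $L$, and $\Gamma_1$ is a characteristic subgroup containing $\Lambda_1$. The homomorphism
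$$d \colon \Gamma_1 \to \prod_\chi \mathbb{C}^*, \qquad d(\gamma) = (\det \gamma|_{V_\chi})_\chi,$$
is $\Theta$-invariant. Since $L$ is torsion-free, we have $\Lambda_1 \cap \ker d = N$.

Let $\Theta_1 \subset \Theta$ consist of the automorphisms acting trivially on $\Gamma/\Lambda_1$. The group $\Gamma/\Lambda_1$ is finitely generated and $\Lambda/\Lambda_1$ is finite, so only finitely many automorphisms of $\Gamma/\Lambda_1$ induce the identity on $\Gamma/\Lambda$. As $\Out(\Gamma/\Lambda)$ is finite, $\Theta_1 \cdot \Inn(\Gamma)$ has finite index in $\Aut(\Gamma)$.

For $\theta \in \Theta_1$ and $\gamma \in \Gamma_1$ we have $\theta(\gamma)\gamma^{-1} \in \Lambda_1 \cap \ker d = N$. So $\gamma \mapsto \theta(\gamma)\gamma^{-1}N$ is a cocycle of the finite group $\Gamma/\Gamma_1$ with values in $L$. This defines a homomorphism from $\Theta_1$ to the finite group $H^1(\Gamma/\Gamma_1, L)$. An element of its kernel acts on $\Gamma/N$ as conjugation by an element of $L$, hence it lies in $A \cdot \Inn(\Gamma)$.
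\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{kernel}] We use the notation of Sections 3 and 4. We have to show that $q(Z)$ is virtually polycyclic. Let $\widetilde{Z}$ be the group of pairs $(z, \widetilde{b}) \in Z \times \widetilde{B}$ having the same image in $B$. Since $\pi_0(B)$ is finite, the image of $\widetilde{Z}$ in $Z$ has finite index. Consider the subgroups
$$\widetilde{Z}_1 = \{(z, \widetilde{b}) \in \widetilde{Z} \mid \alpha(\widetilde{b}) = 0\}, \qquad \widetilde{Z}_2 = \{(z, \widetilde{b}) \in \widetilde{Z}_1 \mid c(\widetilde{b}) = 0\}.$$
By Proposition \ref{first}(1) the group $\widetilde{Z}/\widetilde{Z}_1$ is finitely generated and abelian.

Let $(z, \widetilde{b}) \in \widetilde{Z}_1$, and let $\varphi$ be given by Proposition \ref{flow}. Then $\varphi_*\iota_0 = z_*\iota_0$, so $\psi = z^{-1}\varphi$ belongs to $D$. Since $z$ commutes with $\Gamma$, we have
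$$\exp\big(-\iota_0(c(\widetilde{b})(\gamma))\big) = \varphi^{-1}\gamma\varphi\gamma^{-1} = \psi^{-1}\gamma\psi\gamma^{-1}.$$
By Proposition \ref{centralizer}(2) the right-hand side covers the automorphism $\overline{\psi}^{\,-1}\rho(\gamma)\overline{\psi}\rho(\gamma)^{-1}$ of $Y$. This is the identity, because $D_Y$ commutes with $G$. Hence $c(\widetilde{b})$ takes values in the discrete subgroup
$$\Sigma = \{\zeta \in \fz \mid \exp(\zeta) = \mathrm{id}_Y\}$$
of the vector space $\fz$. So $\widetilde{Z}_1/\widetilde{Z}_2$ embeds into the finitely generated abelian group $\Hom(\Gamma, \Sigma)$.

Finally, if $(z, \widetilde{b}) \in \widetilde{Z}_2$, we can take $\varphi \in Z$ with $q(\varphi) = 1$. Then $\psi \in D \cap Z$ and $q(z) = q(\psi)^{-1}$. So the image of $\widetilde{Z}_2$ in $\pi_0\Aut(X)$ lies in $q(D \cap Z)$, which is virtually polycyclic by Proposition \ref{centralizer}(3). It follows that $q(Z)$ is virtually polycyclic.
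\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}] By Theorem \ref{kernel} and the assumption, both the kernel and the image of $\pi_0\Aut(X) \to \Out(\pi_1(X))$ have bounded finite subgroups. Hence so does $\pi_0\Aut(X)$, and $\Aut(X)$ is Jordan by Proposition \ref{jordan}. The last assertion follows from Theorem \ref{minkowski}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $M$ be the universal cover of $X$ and $G$ the Lie group of its holomorphic isometries. It acts transitively with compact stabilizers. Therefore $G^0$ is transitive, $\pi_0(G)$ is finite, and the deck group $\Gamma$ is a cocompact lattice in $G$. Put $\Gamma' = \Gamma \cap G^0$. Then $X' = M/\Gamma'$ is a finite Galois cover of $X$. It is Kleinian with $\Omega = Y = M$, and its fundamental group is a lattice in the connected Lie group $G^0$. By Corollary \ref{cor} the group $\pi_0\Aut(X')$ has bounded finite subgroups. We conclude by Lemma \ref{cover} and Proposition \ref{jordan}.
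\end{proof}

\begin{proof}[Proof of Theorem \ref{out}] Let $G$ be the ambient group and $R$ its radical. The group $\Gamma$ is finitely generated. By \cite[Proposition 3.8]{Gol23}, the group $\Gamma \cap R$ is a lattice in $R$, hence polycyclic, and the image of $\Gamma$ in $G/R$ is a cocompact lattice. Let $S$ be the quotient of $G/R$ by its finite center. Let $Q$ and $\Lambda$ be the image and the kernel of $\Gamma \to S$. Then $\Lambda$ is polycyclic and $Q$ is a cocompact lattice in $S$.

By the Borel density theorem $Q$ has no nontrivial solvable normal subgroups. So its center is trivial, and $\Lambda$ is characteristic in $\Gamma$. The group $\Out(Q)$ is finite by Mostow rigidity, see \cite[Theorem 5.1]{Gol23}. By Proposition \ref{relative} the group $\Out(\Gamma)$ has an arithmetic subgroup of finite index. Inducing a faithful integral representation of this subgroup, we embed $\Out(\Gamma)$ into some $\GL_r(\mathbb{Z})$.
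\end{proof}

The kernel in Theorem \ref{kernel} need not be finite, even for the manifolds of Theorem \ref{main}.

\begin{example}\label{infinite} Let $\mathcal{L}$ be a line bundle of degree one on an elliptic curve $C$, and let $m \colon \pi_1(C) \to \mathbb{Z}$ be a nonzero homomorphism. Choose $\lambda$ with $0 < |\lambda| < 1$ so that the flat line bundle $\mathcal{M}$ with monodromy $\lambda^m$ has infinite order in $\mathrm{Pic}^0(C)$. Put $T = \mathbb{C}^*/\lambda^{\mathbb{Z}}$. The principal $T$-bundle $P \to C$ associated with $\mathcal{L}$ is a Kodaira surface. Let $F \simeq S^3 \times S^3$ be a Calabi--Eckmann threefold which is a principal $T$-bundle over $\mathbb{P}^1 \times \mathbb{P}^1$, and put
$$X = (P \times F)/T.$$
The standard locally homogeneous metrics on $P$ and $F$ induce one on $X$, and $\pi_1(X) = \pi_1(C)$.

There is a translation $\tau$ of $C$ with $\tau^*\mathcal{L} \simeq \mathcal{L} \otimes \mathcal{M}$, and it has infinite order. Since $\tau^*P \simeq P$, it lifts to an automorphism $g$ of $X$ acting trivially on $\pi_1(X)$. Suppose that a nonzero power of $g$ lies in $\Aut^0(X)$. Then $X$ has a holomorphic vector field with nonzero projection to $C$. This field is invariant under the compact complex group $T$, so it descends to $C \times \mathbb{P}^1 \times \mathbb{P}^1$. Subtracting a field generated by the action of $\mathrm{SL}_2(\mathbb{C}) \times \mathrm{SL}_2(\mathbb{C})$ on $F$, we obtain a holomorphic connection on $P$. Such a connection is flat, which contradicts $\deg\mathcal{L} \neq 0$. So $g$ has infinite order in $\pi_0\Aut(X)$.
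\end{example}

\begin{remark} Section 4 applies without change to any compact complex manifold with a holomorphic $(G,Y)$-structure. The assumption that $X$ is Kleinian is used only in Proposition \ref{centralizer}(3), to ensure that a biholomorphism of $M$ preserving the developing map belongs to $\Gamma$.
\end{remark}

\begin{question} Does Theorem \ref{kernel} hold for all compact complex manifolds with a holomorphic Cartan geometry?
\end{question}

\begin{question} For a Kleinian manifold $X$, does the image of $\Aut(X)$ in $\Out(\pi_1(X))$ always have bounded finite subgroups? By Theorem \ref{kernel}, a positive answer would give the Jordan property for all Kleinian manifolds.
\end{question}

\end{document}
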